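\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\1{\mathbf{1}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}

\begin{document}

\title{Minimal Transversals and the Choquet Integral\\ on Intersection Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Faigle and Grabisch that the Monge
algorithm computes the discrete Choquet integral of every valuation on an
intersection system. The proof counts the points that the set selected by the
algorithm shares with a minimal transversal. It requires neither linear
programming duality nor exchange arguments on optimal solutions, and it
expresses the integral in closed form. The same method yields the
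superadditivity of the integral for supermodular capacities and the
Lov\'asz-type characterization for union-closed systems.
\end{abstract}

\section{Introduction}
On a finite set $N$, the integral of Choquet~\cite{cho}, also known as the
Lov\'asz extension~\cite{lov}, is evaluated by removing one level set of the
integrand after another. Faigle and Grabisch~\cite{fg} defined such an integral
for set functions that are given only on a partially ordered family $\cF$ of
subsets of $N$. The level sets need not be available there, and a greedy
procedure, the Monge algorithm, selects members of $\cF$ in their place (see
also \cite{fgh}). The main theorem of Faigle and Grabisch
\cite[Theorem~3]{fg} states that this procedure returns the value of the
integral whenever $\cF$ is an intersection system.

Their proof turns the integral into a linear program by convex analysis and
reduces the problem to simple functions by linear programming duality. It then
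takes a lexicographically maximal optimal solution, uncrosses a part of its
support into a chain, performs a second exchange to match the first greedy step,
and concludes by induction. Related results for lattice polyhedra~\cite{hs} are
due to Frank~\cite{fra} and to Faigle and Peis~\cite{fp}, who add a second phase
to the greedy algorithm and verify that it produces a certificate of optimality.

The aim of this note is a proof in which no optimal solution is modified and no
certificate is constructed. We fix $A\in\cF$ and follow one number through the
algorithm: the least weight of a set that meets all members of $\cF$ above $A$.
Each iteration lowers this number by exactly the amount that it contributes to
the Monge value of the simple function of $A$. Hence that value is a minimum of
linear functionals, and the theorem can be read off from the definition of the
integral. The plan is the one Ford and Fulkerson~\cite{ff} used for planar
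networks. Our contribution is to observe that the axioms of an intersection
system supply its key step in a few lines (Lemma~\ref{l.once}).

Section~2 collects the definitions. Section~3 contains the complete proof of the
main theorem, followed by a discussion of its antecedents. In Section~4, we apply
the method to supermodular capacities and recover the two further theorems of
\cite{fg} on superadditivity. None of the proofs relies on a cited result.

\section{Fundamental notions}
The terminology is that of \cite{fg}. Let $\cF$ be a family of non-empty sets
whose union is the finite set $N$, and let $\preceq$ be a partial order on
$\cF$. The \emph{ordered system} $(\cF,\preceq)$ comes with a fixed numbering
$F_1,\ldots,F_m$ of its members in which $F_i\succeq F_j$ implies $i\leq j$. For
$X\subseteq N$ and $A\in\cF$, put
$$
\cF(X):=\{F\in\cF\mid F\subseteq X\}\quad\mbox{and}\quad
[A):=\{F\in\cF\mid F\succeq A\}.
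$$
If $\cF(X)\neq\emptyset$, its \emph{first} member is the one with the smallest
index. This member is $\preceq$-maximal in $\cF(X)$. We write $\1_S$ for the
incidence vector of $S\subseteq N$, $\langle\cdot,\cdot\rangle$ for the standard
inner product, and $f(S):=\sum_{i\in S}f_i$ for $f\in\R^N$.

\subsection{Valuations and the Choquet integral}
The elements of $\R^\cF$ are called \emph{valuations}. The \emph{simple
function} $\zeta^A$ has the value $1$ on $[A)$ and $0$ elsewhere. The simple
functions form a unitriangular matrix, so each valuation has a unique expansion
$$
v=\sum_{A\in\cF}\beta_A\zeta^A .
$$
If all $\beta_A\geq 0$, then $v$ is a \emph{belief function}. In general,
$v=v^+-v^-$, where $v^\pm$ is the belief function with the coefficients
$\max\{\pm\beta_A,0\}$.

An \emph{upper integral} for a belief function $v$ is a functional
$J:\R^N_+\to\R_+$ such that
$$
J(\lambda f)=\lambda J(f),\qquad J(f+g)\geq J(f)+J(g),\qquad J(\1_F)\geq v(F)
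$$
for all $\lambda\geq 0$, $f,g\in\R^N_+$ and $F\in\cF$. The \emph{Choquet
integral} $f\mapsto\int_\cF f\,dv$ is the pointwise least upper integral for
$v$. (Its existence for our systems will come out of the proof.) For an
arbitrary valuation, one defines
$$
\int_\cF f\,dv:=\int_\cF f\,dv^+-\int_\cF f\,dv^- .
$$

\subsection{The Monge algorithm}
On the input $f\in\R^N_+$, the \emph{Monge algorithm} starts with $X=N$, $c=f$
and $y=0\in\R^\cF$. As long as $\cF(X)\neq\emptyset$, it repeats two steps:
\begin{itemize}
\item[(M1)] Take the first member $M$ of $\cF(X)$ and any $p\in M$ at which
$\varepsilon:=\min_{i\in M}c_i$ is attained.
\item[(M2)] Set $y_M\leftarrow\varepsilon$, \ $c\leftarrow c-\varepsilon\1_M$, \
$X\leftarrow X\setminus\{p\}$.
\end{itemize}
Since $p$ leaves $X$, no set is selected twice. So we have at every stage
\begin{equation}\label{eq.residual}
y\geq 0,\qquad c=f-\sum_{F\in\cF}y_F\1_F\geq 0,\qquad c=0\mbox{ outside }X.
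\end{equation}
The final vector $y$ gives each valuation $v$ its \emph{Monge value}
$[f](v):=\langle v,y\rangle$.

\section{Intersection systems}
The ordered system $(\cF,\preceq)$ is an \emph{intersection system} if its
members obey the following three rules, the first of which is called
\emph{consecutiveness}.
\begin{itemize}
\item[(C)] If $F\preceq G\preceq H$, then $F\cap H\subseteq G$.
\item[(IS0)] If $G\cap H\neq\emptyset$, then $G$ and $H$ have a common upper
bound in $\cF(G\cup H)$.
\item[(IS1)] If $G,H\in[A)$, then there are $L,U\in\cF(G\cup H)$ with
$A\preceq L\preceq G,H\preceq U$.
\end{itemize}
From now on, $(\cF,\preceq)$ is such a system. The first member $M$ of $\cF(X)$
has no upper bound in $\cF(X)$ other than itself. Therefore (IS0) gives
\begin{equation}\label{eq.below}
G\in\cF(X),\;\; G\cap M\neq\emptyset\quad\Longrightarrow\quad G\preceq M.
\end{equation}

\subsection{Minimal transversals}
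A \emph{transversal} of a family $\cG\subseteq\cF$ is a set $T\subseteq N$ that
meets every member of $\cG$. It is \emph{minimal} if no proper subset of it is a
transversal. In that case, each $p\in T$ is the only point of $T$ in some member
of $\cG$.

\begin{lemma}\label{l.once}
Let $M$ be the first member of $\cF(X)$ and $A\in\cF$. Then every minimal
transversal $T$ of $\cG:=[A)\cap\cF(X)$ satisfies
$$
|T\cap M|=\zeta^A(M).
$$
\end{lemma}

\begin{proof}
If $M\succeq A$, then $M\in\cG$ and $T$ meets $M$. So it suffices to show that
$p,q\in T\cap M$ implies $M\succeq A$ and $p=q$.

Choose $P,Q\in\cG$ with $P\cap T=\{p\}$ and $Q\cap T=\{q\}$. By
(\ref{eq.below}), we have $A\preceq P,Q\preceq M$. By (IS1), $P$ and $Q$ have a
common lower bound $L\in\cG$ with $L\subseteq P\cup Q$. As $L$ meets $T$, it
contains $p$ or $q$, say $p$. Now $L\preceq Q\preceq M$ and (C) yield $p\in Q$.
Hence $p=q$.
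\end{proof}

\subsection{Computation of the integral}
For $A\in\cF$ and $f\in\R^N_+$, let
$$
\tau_A(f):=\min\{f(T)\mid T\mbox{ is a transversal of }[A)\}.
$$
The first two equalities below constitute \cite[Theorem~3]{fg}.

\begin{theorem}\label{t.main}
Let $(\cF,\preceq)$ be an intersection system and
$v=\sum_{A\in\cF}\beta_A\zeta^A$ any valuation. For every $f\in\R^N_+$ and every
run of the Monge algorithm on $f$,
$$
[f](v)=\int_\cF f\,dv=\sum_{A\in\cF}\beta_A\int_\cF f\,d\zeta^A
=\sum_{A\in\cF}\beta_A\tau_A(f).
$$
\end{theorem}

\begin{proof}
Fix $A\in\cF$ and consider an iteration that selects $M\in\cF(X)$ and replaces
$c$ by $c'=c-y_M\1_M$. Both $c$ and $c'$ are non-negative and vanish outside
$X$. So $\tau_A(c)$ and $\tau_A(c')$ are the minima of $c(T)$ and $c'(T)$ over
the minimal transversals $T$ of $[A)\cap\cF(X)$. Indeed, every transversal of
$[A)$ contains such a $T$, and conversely $T\cup(N\setminus X)$ is a transversal
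of $[A)$ of the same weight as $T$. By Lemma~\ref{l.once}, all these sets $T$
lose the same weight in the iteration, whence
$$
\tau_A(c)-\tau_A(c')=y_M\,\zeta^A(M).
$$
At the start, $c=f$. At the end, $N\setminus X$ meets every member of $\cF$, and
so $\tau_A(c)=0$. Summation over the iterations gives
$\tau_A(f)=\langle\zeta^A,y\rangle$. By linearity,
\begin{equation}\label{eq.value}
[f](v)=\sum_{A\in\cF}\beta_A\tau_A(f)=:I_v(f).
\end{equation}

Now let $v$ be a belief function. As a minimum of non-negative linear
functionals, $\tau_A$ is non-negative, positively homogeneous and superadditive.
Also $\tau_A(\1_F)\geq\zeta^A(F)$ by the definition of a transversal. So $I_v$
is an upper integral for $v$. It is the least one, since (\ref{eq.residual}) and
(\ref{eq.value}) give, for any upper integral $J$ and the final $c$ and $y$,
$$
J(f)\;\geq\;J(c)+\sum_{F\in\cF}y_FJ(\1_F)\;\geq\;\langle v,y\rangle\;=\;I_v(f).
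$$
Thus $\int_\cF f\,dv=I_v(f)$ holds for belief functions, and then for all
valuations because $I_v=I_{v^+}-I_{v^-}$. In particular,
$\int_\cF f\,d\zeta^A=\tau_A(f)$.
\end{proof}

\begin{remark}
Ford and Fulkerson~\cite{ff} showed that a plane network with source and sink on
a common face has a source-sink path that meets every minimal cut exactly once,
and they derived their uppermost path algorithm from this fact.
Lemma~\ref{l.once} is its order-theoretic counterpart. Matuschke and
Peis~\cite{mp} go in the opposite direction and use the planar fact to show that
the paths form a consecutive lattice. Combining the sets that witness the
minimality of a cover is a familiar device in the analysis of primal-dual
algorithms (\emph{cf.}~\cite{fra}). Subtracting a weight function on which all
minimal covers agree is the exact case of the local ratio technique (see
\cite{br}).
\end{remark}

\begin{remark}
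The linear programming descriptions of the integral in \cite{fg} are obtained as
a by-product. Let $v$ be a belief function and let the transversal $T_A$ attain
$\tau_A(f)$. Then $x=\sum_A\beta_A\1_{T_A}\geq 0$ satisfies $x(F)\geq v(F)$ for
all $F\in\cF$, and $\langle f,x\rangle=\langle v,y\rangle$. So $x$ and $y$ are
optimal for the covering and the packing program, respectively.
\end{remark}

\begin{remark}
The upper bound $U$ in (IS1) has not been used. Theorem~\ref{t.main} therefore
holds for a strictly larger class of systems. For instance, the non-empty
subsets of $\{1,2\}$ under \emph{reverse} inclusion have all the properties we
needed, although $\{1\}$ and $\{2\}$ lie above $\{1,2\}$ and have no common
upper bound.
\end{remark}

\begin{example}
In the system of \cite[Example~1]{fg}, the first member is $12$, and $A=45$ has
$[A)=\{45,234,15,12\}$. The minimal transversals of $[A)$ are $14$, $25$ and
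$135$. Each of them meets $12$ once, and
$$
\int_\cF f\,d\zeta^{A}=\min\{f_1+f_4,\;f_2+f_5,\;f_1+f_3+f_5\}.
$$
\end{example}

\subsection{Ordering by containment}
Suppose that $\cF$ is \emph{weakly union-closed}, \emph{i.e.}, contains the
union of any two of its members that intersect. Then $(\cF,\subseteq)$ is an
intersection system: unions serve as upper bounds, and $L=A$ serves in (IS1).
The transversals of $[A)$ are just the sets that meet $A$. So
Theorem~\ref{t.main} specializes to \cite[Theorem~2]{fg}:

\begin{corollary}\label{c.min}
If $\cF$ is weakly union-closed and ordered by containment, then all
$f\in\R^N_+$ and $v=\sum_{A\in\cF}\beta_A\zeta^A$ satisfy
$$
[f](v)=\int_\cF f\,dv=\sum_{A\in\cF}\beta_A\min_{i\in A}f_i.
$$
\end{corollary}

\section{Supermodularity and superadditivity}
We return to a general intersection system and adjoin $\emptyset$ as a least
element with $v(\emptyset):=0$. A \emph{capacity} is a non-negative valuation
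that is monotone with respect to $\preceq$. The sets $F_i$ and $F_j$ are
\emph{co-intersecting} if both meet some $F_k$ with $k\leq\min\{i,j\}$. Following
\cite{fg}, we call $v$ \emph{supermodular} if each co-intersecting pair $F,G$
admits subsets $L,U\in\cF\cup\{\emptyset\}$ of $F\cup G$ with
\begin{equation}\label{eq.super}
L\preceq F,G\preceq U\quad\mbox{and}\quad v(L)+v(U)\geq v(F)+v(G).
\end{equation}
Here $L\cap U\subseteq F\cap G$ by (C), and therefore
\begin{equation}\label{eq.sub}
\1_L+\1_U\leq\1_F+\1_G.
\end{equation}

\subsection{Minimal covers}
The role of the transversals is now played by the vectors in
$$
C(X):=\{x\in\R^N_+\mid x(F)\geq v(F)\mbox{ for all }F\in\cF(X)\}.
$$
The analogue of Lemma~\ref{l.once} follows from the standard uncrossing of tight
sets.

\begin{lemma}\label{l.tight}
Let $v$ be a supermodular capacity and $M$ the first member of $\cF(X)$. Then
every componentwise minimal $x\in C(X)$ satisfies $x(M)=v(M)$.
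\end{lemma}

\begin{proof}
We must show $x(M)\leq v(M)$ and may assume $x(M)>0$. Call $F\in\cF(X)$
\emph{tight} if $x(F)=v(F)$. By minimality, each $p$ with $x_p>0$ lies in a tight
set. Choose $G$ $\preceq$-maximal among the tight sets that meet $M$.

Consider any $p\in M$ with $x_p>0$ and a tight set $F\ni p$. The sets $F$ and
$G$ meet $M$, so they are co-intersecting, and $F,G\preceq M$ by
(\ref{eq.below}). With $L$ and $U$ as in (\ref{eq.super}), inequality
(\ref{eq.sub}) yields
$$
x(L)+x(U)\leq x(F)+x(G)=v(F)+v(G)\leq v(L)+v(U).
$$
Hence $U$ is tight. By (IS1), $U,M\in[G)$ have a common upper bound in $\cF(X)$,
which must be $M$. So $F\preceq U\preceq M$, and (C) gives $p\in U$. The
maximality of $G$ now forces $U=G$. Thus $G$ contains every $p\in M$ with
$x_p>0$, and $x(M)\leq x(G)=v(G)\leq v(M)$.
\end{proof}

\begin{theorem}[{\cite[Theorem~4]{fg}}]\label{t.super}
For a supermodular capacity $v$ on an intersection system and all $f\in\R^N_+$,
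\begin{equation}\label{eq.max}
\int_\cF f\,dv=\max\Big\{\langle v,z\rangle\;\Big|\;z\in\R^\cF_+,\;
\sum_{F\in\cF}z_F\1_F\leq f\Big\}.
\end{equation}
In particular, the integral is positively homogeneous and superadditive in $f$.
\end{theorem}

\begin{proof}
For $g\in\R^N_+$, put $\sigma(g):=\inf\{\langle g,x\rangle\mid x\in C(N)\}$. If
$g$ vanishes outside $X$, the infimum may be taken over the minimal elements of
$C(X)$ instead. Indeed, each vector of $C(N)$ dominates such an element, and each
such element can be moved into $C(N)$ at no cost by raising its coordinates
outside $X$. By Lemma~\ref{l.tight}, an iteration of the Monge algorithm
therefore lowers $\sigma(c)$ by $y_Mv(M)$. At the end, $0\in C(X)$ and so
$\sigma(c)=0$. Summation and Theorem~\ref{t.main} give
$\sigma(f)=\langle v,y\rangle=\int_\cF f\,dv$.

If $z$ is feasible in (\ref{eq.max}) and $x\in C(N)$, then
$\langle v,z\rangle\leq\sum_Fz_Fx(F)\leq\langle f,x\rangle$. So
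$\langle v,z\rangle\leq\sigma(f)$, with equality for the feasible vector $z=y$.
The last assertion follows by scaling and adding feasible vectors.
\end{proof}

\subsection{Union-closed systems}
Finally, we obtain the extension of Lov\'asz' criterion~\cite{lov} due to Faigle
and Grabisch.

\begin{theorem}[{\cite[Theorem~5]{fg}}]
Let $\cF$ be closed under unions. For a capacity $v$ on $(\cF,\subseteq)$, each
of the following properties implies the other two:
\begin{itemize}
\item[(i)] Formula (\ref{eq.max}) holds for all $f\in\R^N_+$.
\item[(ii)] $f\mapsto\int_\cF f\,dv$ is superadditive on $\R^N_+$.
\item[(iii)] $v$ is supermodular.
\end{itemize}
\end{theorem}

\begin{proof}
The implications (iii) $\Rightarrow$ (i) $\Rightarrow$ (ii) have just been shown.
Assume (ii) and let $F,G\in\cF$. Put $U:=F\cup G$ and let
$L\in\cF\cup\{\emptyset\}$ be the union of the members of $\cF(F\cap G)$. The
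minimum of $\1_F+\1_G$ on a set $A\in\cF$ is at least $1$ exactly if
$A\subseteq U$, and equals $2$ exactly if $A\subseteq L$. So
Corollary~\ref{c.min} gives
\[
v(L)+v(U)=\int_\cF(\1_F+\1_G)\,dv\geq\int_\cF\1_F\,dv+\int_\cF\1_G\,dv
=v(F)+v(G),
\]
which is (\ref{eq.super}).
\end{proof}

\end{document}
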